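\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{theoreme}[theorem]{Th\'eor\`eme}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proof}[1][Proof]{\par\smallskip\noindent{\it #1.} }{\hfill$\Box$\par\medskip}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{{\cal C}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\ii}{{\bf i}}
\newcommand{\kk}{{\bf k}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\tL}{\widetilde\Lambda}

\title{{\bf Real modules of quiver Hecke algebras\\ and cluster monomials on all unipotent cells}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

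\small
{\bf Abstract --- } For a quiver Hecke algebra of any symmetric Kac--Moody type,
we study the simple modules whose character is zero or a cluster monomial on
every unipotent cell. We show that they include the cluster monomials of all the
categories $\CC_w$, so that being a cluster monomial does not depend on $w$.
They also include every real simple module whose weight satisfies
$(\beta,\beta)\le 8$, in particular those whose weight is a real root.
This applies to affine Hecke algebras at roots of unity. The conjecture that
all real modules are cluster monomials is not settled here.

\normalsize
\bigskip
\centerline{{\bf Modules r\'eels des alg\`ebres de Hecke carquois}}
\centerline{{\bf et mon\^omes d'amas sur toutes les cellules unipotentes}}
\bigskip

\small
{\it {\bf R\'esum\'e --- } En tout type de Kac--Moody sym\'etrique, nous montrons
que les mon\^omes d'amas des cat\'egories $\CC_w$, ainsi que les modules simples
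r\'eels dont le poids v\'erifie $(\beta,\beta)\le 8$, donnent sur chaque cellule
unipotente un mon\^ome d'amas ou z\'ero.}

\vskip 10mm
{\bf Version fran\c caise abr\'eg\'ee} ---
Le caract\`ere d'un module simple $L$ d'une alg\`ebre de Hecke carquois
sym\'etrique d\'efinit une fonction sur chaque cellule unipotente $N^w$.
Nous appelons $L$ un {\it module d'amas} si, pour tout $w$, cette fonction est
nulle ou est un mon\^ome d'amas, les variables gel\'ees \'etant invers\'ees.
\begin{theoreme}
{\rm (i)} Un objet simple de $\CC_v$ est un module d'amas si et seulement si sa
classe est un mon\^ome d'amas de $K(\CC_v)$.

\noindent
{\rm (ii)} Soit $L$ simple de poids $\beta$. Supposons que $(\beta,\beta)\le8$,
ou qu'aucun mot de $L$ n'ait deux lettres cons\'ecutives \'egales. Alors
$L\circ L$ est simple si et seulement si $L$ est un module d'amas.
\end{theoreme}
La preuve consiste \`a allonger les mots r\'eduits, ce qui rend la classe des
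modules d'amas stable par les d\'eriv\'ees maximales et par les r\'eflexions de
Saito. Deux calculs de $R$-matrices permettent ensuite une r\'ecurrence sur le
poids. La conjecture g\'en\'erale, sans hypoth\`ese sur $L$, n'est pas
d\'emontr\'ee.

\setcounter{theorem}{0}
\normalsize
\vskip 0.4cm
\noindent
---------------------------------
\vskip 0.6cm

Let $R=\bigoplus_\beta R(\beta)$ be the quiver Hecke algebra over $\C$ of a finite
connected quiver without loops \cite{KL,Ro}, with idempotents $e(\nu)$, polynomial
generators $\xi_k$ and crossings $\tau_k$. Write $I$ for the set of vertices,
$a_{ij}=(\alpha_i,\alpha_j)$ for the Cartan matrix and $W$ for the Weyl group.
We assume that $W$ is infinite. A Dynkin quiver is treated by adding vertices,
which does not affect its modules. Modules are graded and finite-dimensional, and
isomorphisms are taken up to a shift. An $R(\beta)$-module $L$ has {\it weight}
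$\beta$ and {\it height} $|\beta|$. Its {\it words} are the $\nu$ with
$e(\nu)L\ne0$. We write $\circ$ for the induction product and $L^m$ for its powers.
A simple module $L$ is {\it real} if $L\circ L$ is simple.

For $u\neq1$, the simple modules of the affine Hecke algebra $\widehat H_n(u)$ with
eigenvalues in $u^\Z$ are of this kind \cite{BK,Ro}. The quiver is a cycle if $u$ is
a root of unity, and a line otherwise. If $u^i$ occurs $d_i$ times in the central
character, then $(\beta,\beta)=\sum_i(d_i-d_{i+1})^2$, with $i$ taken modulo the
order of $u$.

For a reduced word $\ii=(i_1,\ldots,i_r)$ of $w\in W$, put
\[
\chi_\ii(L)=\sum_{m\in\N^r}\dim e(i_1^{m_1}\cdots i_r^{m_r})L\;
\frac{t_1^{m_1}\cdots t_r^{m_r}}{m_1!\cdots m_r!}\,.
\]
This is the character of $L$, viewed as a function on the unipotent cell $N^w$ in
Lusztig's coordinates. It is multiplicative for $\circ$.
Let $k^-(j)$ be the last position before $k$ that carries the letter $j$, or $0$ if
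there is none. Put $k^-=k^-(i_k)$, and let $k^+$ be the next position that carries
$i_k$. Call $k$ {\it mutable} if $k^+$ exists, and {\it frozen} otherwise.
With $x_0=1$, the equations
\begin{equation}\label{ANS}
t_k=\frac{1}{x_k\,x_{k^-}}\prod_{j\ne i_k}x_{k^-(j)}^{-a_{i_kj}},
\qquad
\hat y_k:=\frac{t_k}{t_{k^+}}=\prod_l x_l^{b_{lk}}\quad(k\mbox{ mutable})
\end{equation}
define a seed $((x_k),(b_{lk}))$. Let $\A_\ii$ be its cluster algebra over $\C$,
with the frozen variables inverted. In a cluster monomial of $\A_\ii$ we allow
frozen exponents of either sign. We call a simple module $L$ a {\it cluster module}
if, for {\it every} reduced word $\ii$, the polynomial $\chi_\ii(L)$ is zero or a
cluster monomial of $\A_\ii$.

Finally, let $\CC_v$ $(v\in W)$ be the monoidal category of $R$-modules studied in
\cite{KKKO2}. Its complexified Grothendieck ring $K(\CC_v)$, at $q=1$, is the
cluster algebra $\C[N(v)]$.

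\begin{theorem}\label{MAIN}
{\rm (i)} A simple object of $\CC_v$ is a cluster module if and only if its class is
a cluster monomial of $K(\CC_v)$. In particular, this last property is the same for
all $v$ such that $\CC_v$ contains the module.

\noindent
{\rm (ii)} Let $L$ be any simple $R$-module, of weight $\beta$. Assume that
$(\beta,\beta)\le 8$, or that no word of $L$ has two equal adjacent letters.
Then $L$ is real if and only if it is a cluster module.
\end{theorem}

The bound in (ii) allows modules of arbitrarily large height, and modules that lie
in no $\CC_v$. For example, at $u=-1$ the evaluation module $L$ of shape $(2,1)$ has
dimension $2$ and the single word $011$. The initial segment $01$ has imaginary
weight, which excludes $L$ from every $\CC_v$ \cite{KKOP1}. For $\ii=(0,1,0,1)$ one
finds
\[
\chi_\ii(L)=t_1(t_2+t_4)^2+t_3t_4^2=\frac{x_1'}{x_4^2},
\qquad
x_2'=\frac{x_1^2x_4+x_3^2}{x_2},\quad x_1'=\frac{x_2'^{\,2}+x_3^3}{x_1}.
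\]

Leclerc and Thibon \cite{LT} derived their hook-length criterion for products of
evaluation modules from a case of a conjecture of Berenstein and Zelevinsky
\cite{BZ}. That conjecture would make all simple modules real, and Leclerc \cite{Le}
disproved it. Its successor was formulated by Hernandez and Leclerc \cite{HL} for
quantum affine algebras. For the categories $\CC_w$ it reads as follows.

\begin{conjecture}\label{CONJ}
The class of every real simple object of $\CC_w$ is a cluster monomial.
\end{conjecture}

The converse is due to Kang, Kashiwara, Kim and Oh \cite{KKKO2}. Sakamoto \cite{Sk}
proved Conjecture~\ref{CONJ} when the cluster algebra is acyclic. In finite type $A$,
reality has been related to rigidity over the preprojective algebra by Lapid and
M\'\i nguez \cite{LM1,LM2} and by Droschl \cite{Dr}. These results concern one cluster
algebra at a time. When $W$ is infinite there is no largest one, and two real modules
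need not lie in a common $\CC_w$. Kimura and Oya \cite{KO} showed that restriction to
a cell respects dual canonical bases. We deduce Theorem~\ref{MAIN} from a
corresponding study of cluster monomials, Theorem~\ref{STAB} below.

\medskip
We use the following facts about $R$-modules.

(R1) \cite{KKKO1}, \cite[\S3.2, \S4.2]{KKKO2}. Let $M$ be real and $L$ simple. Then
$M\circ L$ and $L\circ M$ have simple heads $M\hd L$ and $L\hd M$, each of
multiplicity one. The product of the two renormalized $R$-matrices vanishes at $z=0$
to some order $\dd=\dd(M,L)$. One has $\dd=0$ if and only if $M\circ L\cong L\circ M$,
if and only if $M\circ L$ is simple. We then say that $M$ and $L$ {\it commute}, and
all $M^n\circ L$ are simple. If $\dd>0$, then in terms of self-dual simple modules
\begin{equation}\label{EXP}
[M][L]=q^m\Big([M\hd L]+q^{\dd}[L\hd M]+\sum_S c_S(q)[S]\Big),
\quad c_S\in q\Z[q],\ \deg c_S<\dd .
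\end{equation}

(R2) \cite{KL}. Let $L(i)$ be the simple module of weight $\alpha_i$. For $L$ simple,
let $p=\eps_i(L)$ be the largest number of letters $i$ at the start of a word of $L$.
The restriction of $L$ to $R(p\alpha_i)\otimes R(\beta-p\alpha_i)$ is
$L(i)^p\boxtimes E_i^{\max}L$, where $E_i^{\max}L$ is simple. The maps $E_i^{\max}$
and $L(i)^p\hd-$ are inverse bijections between the simple modules with $\eps_i=p$
and those with $\eps_i=0$. By the Mackey theorem,
$E_i^{\max}(L\circ L)=(E_i^{\max}L)^2$ for $L$ real, so $E_i^{\max}$ preserves
reality. The ends of words define $\eps_i^*$ and $E_i^{*\max}$ in the same way. The
automorphism of $R$ that reverses words exchanges the two sides.

(R3) \cite{KKOP1,LV}. One has
$\dd(L(i),L)=\eps_i(L)+\eps_i^*(L)-(\alpha_i,\beta)$. If this number is positive, then
$\eps_i^*(L(i)\hd L)=\eps_i^*(L)$.

\medskip
We also use the following facts about cluster algebras.

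(C1) \cite{GLS1,GLS2,GLS3,KKKO2}. The map $\chi_\ii$ identifies $\A_\ii$ with the
localization of $K(\CC_w)$ at its frozen variables. Formula (\ref{ANS}) is the Chamber
Ansatz, and the seeds of $\A_\ii$ are those of $K(\CC_w)$ up to frozen Laurent
monomials. Both rings are factorial, and their non-invertible cluster variables are
pairwise non-associate primes. The units of $\A_\ii$ are the non-zero multiples of
frozen Laurent monomials. The classes of the simple objects of $\CC_w$, multiplied by
frozen Laurent monomials, form a basis $\B_\ii$ of $\A_\ii$ that contains the cluster
monomials.

(C2) \cite{KO,VV}. For every simple $R$-module $L$, the polynomial $\chi_\ii(L)$ is
zero or lies in $\B_\ii$. The non-zero values are distinct. Moreover $\chi_\ii$ is the
specialization at $q=1$ of a homomorphism to the quantum unipotent cell that has the
same properties. If $\chi_\ii(L)\ne0$, we write $\bar L$ for a simple object of
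$\CC_w$ that gives the same basis element up to a frozen Laurent monomial.

(C3) \cite[\S3]{KK}. In any seed, the class of a simple $X\in\CC_w$ has the forms
$x^{g(X)}F(\hat y)$ and $x^{\check g(X)}\check F(\hat y^{-1})$, where $F$ and
$\check F$ are polynomials with constant term $1$. Each of $g(X)$ and $\check g(X)$
determines $X$. For a suitable choice of the sign of the exchange matrix, if $[M]=x^a$
is a monomial in the seed, then $g(M\hd X)=a+g(X)$ and
$\check g(X\hd M)=a+\check g(X)$.

(C4) Let $(g,F)$ be the $g$-vector and $F$-polynomial of a cluster monomial for a
skew-symmetric matrix $B$, and let $K$ be a set of indices. Then
$(g|_K,\ F|_{y_j=0,\,j\notin K})$ is the corresponding pair of a cluster monomial for
the principal submatrix $B_K$. For $g$ this is the theorem of Cao and Li \cite{CL}.
For $F$, recall that cluster monomials are theta functions \cite{GHKK}. The broken
lines that survive the substitution bend only on walls pulled back from the
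scattering diagram of $B_K$ \cite{Mu}. This is the freezing operation of Qin
\cite{Qin}.

\begin{theorem}\label{STAB}
{\rm (i)} Cluster modules are real, and the $L(i)$ are cluster modules.

\noindent
{\rm (ii)} If $L$ is a cluster module, so are $E_i^{\max}L$, $E_i^{*\max}L$, and every
factor of $L$ for the product $\circ$.

\noindent
{\rm (iii)} Let $L$ and $M$ be cluster modules, and let $S$ be $M\hd L$ or $L\hd M$.
If $S$ commutes with $M$, then $S$ is a cluster module.
\end{theorem}

The analogue of (iii) for real representations is the basic tool of \cite{LM1}.
To prove the theorem we pass to long words, on which no relevant character vanishes,
and then shorten them one letter at a time.

\begin{lemma}\label{CUT}
The algebras attached to $\ii$ and to the reversed word have the same cluster
monomials, once the $t_k$ are renumbered. If $f$ is a cluster monomial of $\A_\ii$,
then the coefficients of the lowest and of the highest power of $t_1$ in $f$ are
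cluster monomials for $(i_2,\ldots,i_r)$. The same holds for $t_r$ and
$(i_1,\ldots,i_{r-1})$.
\end{lemma}

\begin{proof}
For $k$ mutable, the exponent of $x_k$ in $t^m$ is
\[
\delta_k(m)=-m_k-m_{k^+}-\sum_{k<l<k^+}a_{i_ki_l}\,m_l .
\]
Let $B$ be the principal part of the exchange matrix. By the separation formula
\cite{FZ}, the cluster monomials of $\A_\ii$ are exactly the $t^mF(\hat y)$, where
$(g,F)$ comes from a cluster monomial for $B$ and $m\in\Z^r$ satisfies
$\delta_k(m)=g_k$ for all mutable $k$. They therefore depend only on the pairs
$(\hat y_k,\delta_k)$. They are unchanged if all $\hat y_k$ are inverted, since this
does not alter the exchange relations. Reversing the word keeps the $\delta_k$ and
inverts the $\hat y_k$. This proves the first claim.

The pairs $(\hat y_k,\delta_k)$ with $k\ge2$ involve neither $t_1$ nor $m_1$, and
they are those of $(i_2,\ldots,i_r)$. This settles the case where the index $1$ is
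frozen. Otherwise, the part of $f$ of lowest degree in $t_1$ is
$t^mF(0,\hat y_2,\ldots)$, and (C4) applies. For the highest degree, use the
$\hat y_k^{-1}$. The claim on $t_r$ follows by reversal.
\end{proof}

Call a reduced word {\it $n$-full} if every word of length $n$ is a subsequence of it.
For such a word, $\chi_\ii(L)\ne0$ for all $L\ne0$ of height at most $n$.

\begin{lemma}\label{LONG}
Every reduced word extends, on either side, to an infinite reduced word in which each
letter occurs infinitely often. Consequently, a simple module $L$ is a cluster module
as soon as, for some $n$, $\chi_\ii(L)$ is a cluster monomial for all $n$-full $\ii$.
\end{lemma}

\begin{proof}
Run through $I$ cyclically, and append a letter $j$ whenever the current element $w$
satisfies $w\alpha_j>0$. Since $W$ has no longest element, the set $J$ of letters
appended infinitely often is not empty. If $J\ne I$, choose $j\notin J$ adjacent to a
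vertex of $J$. After the last use of $j$, appending $k$ adds $-a_{jk}\,w\alpha_k$ to
$w\alpha_j$, and $w\alpha_k>0$. The height of $w\alpha_j$ thus tends to $+\infty$, so
$j$ is appended again, a contradiction. The left side is symmetric.

Now extend any $\ii$ to an $n$-full word $\kk$. We obtain $\chi_\ii(L)$ from
$\chi_\kk(L)$ by setting the new variables to $0$, starting from the outermost one.
Each step gives $0$ or the lowest coefficient, so Lemma~\ref{CUT} applies.
\end{proof}

\begin{lemma}\label{PROJ}
Let $X,M\in\CC_w$ be simple, with $[M]=x^a$ a monomial in a seed $\Sigma$. Let $K$ be
the set of mutable $k$ with $a_k=0$. Assume that $[X]$ is a cluster monomial, or that
$|K|=1$. Then, for $n$ large, each of $[M^n\hd X]$ and $[X\hd M^n]$ is a monomial in
a seed obtained from $\Sigma$ by mutations in $K$.
\end{lemma}

\begin{proof}
There is such a seed, and a monomial $f$ in it, with $g(f)|_K=g(X)|_K$. This follows
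from (C4) in the first case and is clear if $|K|=1$. For $n$ large, the vector
$c=na+g(X)-g(f)$ vanishes on $K$ and is positive at the other mutable indices. So
$fx^c$ is a monomial in the same seed, possibly with negative frozen exponents. Its
$g$-vector is $na+g(X)$, hence it equals $[M^n\hd X]$ by (C3). The frozen exponents
are then non-negative by (C1). For $X\hd M^n$, use $\check g$ and the opposite
exchange matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{STAB}]
(i) Let $L$ be a cluster module of height $n$, and take $\ii$ to be $2n$-full. Then
$\chi_\ii(L\circ L)$ is a cluster monomial, hence a single element of $\B_\ii$.
By (C2), each composition factor of $L\circ L$ contributes one element of $\B_\ii$.
So $L\circ L$ is simple.

Next, let $k_1<\cdots<k_m$ be the positions of $i$ in an arbitrary reduced word $\ii$,
and put $\sigma_p=t_{k_1}+\cdots+t_{k_p}$. Then $\chi_\ii(L(i))=\sigma_m$. We claim
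that after mutating at $k_1,\ldots,k_{p-1}$, the sum $\sigma_p$ is a Laurent monomial
in the cluster, and that $\hat y_{k_p}=\sigma_p/t_{k_{p+1}}$ if $p<m$. This holds for
$p=1$. For the next step, write
\[
\sigma_{p+1}=\big(x_{k_p}t_{k_{p+1}}\big)\cdot\frac{1+\hat y_{k_p}}{x_{k_p}} .
\]
The first factor is a Laurent monomial in initial variables other than
$x_{k_1},\ldots,x_{k_p}$. The second is a Laurent monomial in the next cluster, by the
exchange relation. Initially the vertices $k_p$ form a chain with
$b_{k_pk_{p+1}}=-1$. The earlier mutations have changed neither this entry nor
$\hat y_{k_{p+1}}$. So, if $p+1<m$, mutation at $k_p$ multiplies $\hat y_{k_{p+1}}$ by
$1+\hat y_{k_p}$, which gives $\sigma_{p+1}/t_{k_{p+2}}$. This proves the claim.
Since $\sigma_m\in\A_\ii$, its exponents at mutable variables are non-negative by (C1).

(ii) Let $L$ have height $n$, and let $\ii$ be any reduced word. By Lemma~\ref{LONG},
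we can extend $\ii$ on the left to an $n$-full word $\kk$ such that $(i,\kk)$ is
reduced. By (R2), the highest coefficient of $\chi_{(i,\kk)}(L)$ with respect to the
first variable is $\chi_\kk(E_i^{\max}L)$. It is a cluster monomial by
Lemma~\ref{CUT}. Shortening $\kk$ to $\ii$ shows that $\chi_\ii(E_i^{\max}L)$ is zero
or a cluster monomial. The case of $E_i^{*\max}$ follows by reversal.

If $L=L_1\circ L_2$ and $\ii$ is $n$-full, then $\chi_\ii(L_1)$ divides a cluster
monomial. By (C1) it is proportional to a cluster monomial, and the two are equal
because both lie in $\B_\ii$. Now apply Lemma~\ref{LONG}.

(iii) By reversal we may assume that $S=M\hd L$. The module $M^{n-1}\circ S$ is a
simple quotient of $M^n\circ L$, so it equals $M^n\hd L$. Let $h$ be the height of
$S$, and let $\ii$ be $h$-full. Then, for every $n\ge1$,
\[
\chi_\ii(M^n\hd L)=\chi_\ii(M)^{n-1}\chi_\ii(S)\ne0 .
\]
The classes of $\bar M$ and $\bar L$ are cluster monomials. Apply (R1) to
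$[M^n][L]$ and to $[\bar M^n][\bar L]$, and compare their images in the quantum cell.
They agree up to a frozen factor and a power of $q$. In both, the head is the only
term with the lowest power of $q$, and its image is not zero. Hence
$\chi_\ii(M^n\hd L)$ equals $\chi_\ii(\bar M^n\hd\bar L)$ up to a frozen Laurent
monomial. For $n$ large this is a cluster monomial, by Lemma~\ref{PROJ}. As in (ii),
its divisor $\chi_\ii(S)$ is one too, and Lemma~\ref{LONG} concludes.
\end{proof}

Note that, by (iii), a product of commuting cluster modules is a cluster module.

\begin{proof}[Proof of Theorem~\ref{MAIN} {\rm (i)}]
If $L\in\CC_v$ is a cluster module, apply (C1) to a reduced word of $v$. Then $[L]$ is
a cluster monomial, and its frozen exponents are non-negative because the frozen
variables are primes of $K(\CC_v)$.

For the converse we start from the determinantial modules $M(w\Lambda,w'\Lambda)$,
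with $\Lambda$ dominant and $w'\le w$ \cite[\S9.1, \S10.2, \S10.3]{KKKO2}. If $s_iw>w$
and $m=(\alpha_i,w\Lambda)$, then
$M(s_iw\Lambda,\Lambda)=L(i)^m\hd M(w\Lambda,\Lambda)$. This module has weight
$\Lambda-s_iw\Lambda$, and it has $\eps_i=m$ and $\eps_i^*\le(\alpha_i,\Lambda)$. By
(R3) it commutes with $L(i)$. Theorem~\ref{STAB} (iii) and induction show that all
$M(w\Lambda,\Lambda)$ are cluster modules. So are the $M(w\Lambda,w'\Lambda)$, which
are obtained from them by operators $E_i^{*\max}$.

Call a seed of $K(\CC_v)$ {\it good} if its variables $x_j$, and the variables $x_j'$
obtained by one mutation, are classes of cluster modules. It suffices to show that all
seeds are good.

Suppose that the $x_j$ are classes of cluster modules. Suppose also that for each
mutable $j$ there is a cluster module $X\in\CC_v$ with $g_j(X)<0$ or
$\check g_j(X)<0$. Then the seed is good. Indeed, let $[M]$ be the product of the
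$x_k$ with $k\ne j$. By Lemma~\ref{PROJ} and (C3), for $n$ large one of $M^n\hd X$ and
$X\hd M^n$ is a monomial in the seed mutated at $j$ and is divisible by $x_j'$. It
commutes with $M^n$, so parts (iii) and (ii) of Theorem~\ref{STAB} apply.

For a reduced word of $v$, put $v_j=s_{i_1}\cdots s_{i_j}$. The initial seed consists
of the $M_j=M(v_j\Lambda_{i_j},\Lambda_{i_j})$. The module
$X=M(v_{j^+}\Lambda_{i_j},v_j\Lambda_{i_j})$ satisfies $X\hd M_j=M_{j^+}$, so
$\check g_j(X)=-1$. Hence the initial seed is good.

Now mutate a good seed at $k$. The new variables are classes of cluster modules. For
the index $k$, take $[X]=x_k$. For $j\ne k$, take $[X]=x_j'$. One of the two exchange
monomials of $x_j'$ does not involve $x_k$. So one of $g(X)$ and $\check g(X)$ has
coordinate $0$ at $k$ and $-1$ at $j$. By the mutation rule for $g$-vectors
\cite{GHKK}, this vector is the same in the new seed. The new seed is therefore good.
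\end{proof}

Part (ii) of Theorem~\ref{MAIN} needs two properties of real modules, which we read
off from $R$-matrices. We recall the construction of \cite{KKK}. Let
$M_z=\C[z]\otimes M$, with $\xi_k$ acting as $\xi_k+z$. Put
$\varphi_ke(\nu)=(\tau_k(\xi_k-\xi_{k+1})+1)e(\nu)$ if $\nu_k=\nu_{k+1}$, and
$\varphi_ke(\nu)=\tau_ke(\nu)$ otherwise. The $\varphi_k$ satisfy the braid relations.
If $\omega$ is the permutation that exchanges the two blocks, then
$a\otimes b\mapsto\varphi_\omega(b\otimes a)$ defines a homomorphism
\[
{\cal R}_{M,N}:M_z\circ N\longrightarrow N\circ M_z .
\]
Let $z^{s(M,N)}$ be the largest power of $z$ that divides it. If $M$ and $N$ have
weights $\beta=\sum\beta_i\alpha_i$ and $\gamma=\sum\gamma_i\alpha_i$, put
$\beta\cdot\gamma=\sum\beta_i\gamma_i$ and $\tL(M,N)=\beta\cdot\gamma-s(M,N)$.
For $L$ real of weight $\beta$, the map $z^{-s(L,L)}{\cal R}_{L,L}$ specializes at
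$z=0$ to a non-zero scalar, and by \cite{KKKO2,KKOP1}
\begin{equation}\label{LAM}
\tL(L,L)=\tfrac12(\beta,\beta),\qquad \tL(L,L(i)^p)=p\,\eps_i^*(L).
\end{equation}
The next lemma is a strict form of a monotonicity property of $\tL$ proved in
\cite{KKOP2}.

\begin{lemma}\label{INEQ}
If $L$ is real of weight $\beta\notin\N\alpha_i$, then
$\frac12(\beta,\beta)\ge\eps_i(L)\,\eps_i^*(L)+1$.
\end{lemma}

\begin{proof}
Put $p=\eps_i(L)$, $N=L(i)^p$ and $L'=E_i^{\max}L$. The weight of $L'$ is
$\beta'=\beta-p\alpha_i\ne0$. Decompose $L\circ L_z$ according to shuffles, and
restrict it to $R(\beta+p\alpha_i)\otimes R(\beta')$. By the Mackey theorem, the
shuffles in which at least one of the last $|\beta'|$ letters comes from $L_z$ span a
submodule, with quotient $(N\circ L_z)\boxtimes L'$. Let $\pi$ be the quotient map.

Take $a\in L\subset L_z$ and $b\otimes c\in N\boxtimes L'\subset L$. Write
$\varphi_\omega=\varphi_{\omega_1}\varphi_{\omega_2}$, where $\omega_2$ moves the
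letters of $a$ past those of $c$, and $\omega_1$ moves them past those of $b$. Up to
terms of smaller length, which $\pi$ kills, $\varphi_{\omega_2}$ equals
$\tau_{\omega_2}\prod(\xi_k-\xi_l)$. The product runs over the pairs of equal letters
with $k$ in $c$ and $l$ in $a$. As a polynomial in $z$, it has leading term
$\pm z^{\beta\cdot\beta'}$. Its other coefficients are central elements of positive
degree, so they vanish on $L'\boxtimes L$. Since $\pi$ commutes with
$\varphi_{\omega_1}$, we get
\[
\pi\,{\cal R}_{L,L}\big(a\otimes(b\otimes c)\big)
=\pm z^{\beta\cdot\beta'}\,{\cal R}_{L,N}(a\otimes b)\otimes c .
\]
On the other hand, $z^{-s(L,L)}{\cal R}_{L,L}(a\otimes(b\otimes c))$ reduces modulo
$z$ to a multiple of $a\otimes(b\otimes c)\in L\circ L$. This vector belongs to the
trivial shuffle, so $\pi$ kills it, because $\beta'\ne0$. The left-hand side above is
therefore divisible by $z^{s(L,L)+1}$. As the $a\otimes b$ generate $L_z\circ N$,
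\[
s(L,L)+1\le\beta\cdot\beta'+s(L,N).
\]
This says that $\tL(L,L)\ge\tL(L,N)+1$, and (\ref{LAM}) gives the result.
\end{proof}

\begin{lemma}\label{THIN}
If $L$ is real and $\eps_i(L)=1$, then $L$ commutes with $L'=E_i^{\max}L$.
\end{lemma}

\begin{proof}
Let $E_iX$ be the sum of the $e(\nu)X$ with $\nu_1=i$. Then $\xi_1$ is an endomorphism
of $E_iX$, and it is zero on the simple module $E_iL=L'$. Consider the Mackey sequence
\[
0\longrightarrow U=L'\circ L\longrightarrow E_i(L\circ L)
\longrightarrow L\circ L'\longrightarrow0 .
\]
As $\xi_1$ vanishes on both ends, it induces a homomorphism $L\circ L'\to U$. By (R1)
and a dimension count, it suffices to show that this map is onto.

Normalize ${\cal R}_{L,L}$ to a map $\rho$ that is the identity at $z=0$. The free
$\C[z]$-module $V=E_i(L\circ L_z)$ contains $V_0=L'\circ L_z$, on which $\xi_1=0$.
It also contains $V_1=\rho(L'_z\circ L)$, on which $\xi_1=z$. Both have image $U$ in
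$V/zV=E_i(L\circ L)$. Lift a given element of $U$ to $a_0\in V_0$ and to $a_1\in V_1$,
and write $a_1-a_0=zb$. Applying $\xi_1$ gives $za_1=z\,\xi_1b$, so $a_1=\xi_1b$.
Reducing modulo $z$ shows that the given element is in the image of $\xi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN} {\rm (ii)}]
Cluster modules are real by Theorem~\ref{STAB}. Let $L$ be real. We argue by induction
on the height. The unit module and the powers of the $L(i)$ are cluster modules, so we
exclude them.

Suppose that $\eps_i(L)=1$ and that the real module $L'=E_i^{\max}L$ is a cluster
module. By Lemma~\ref{THIN}, $L=L(i)\hd L'$ commutes with $L'$. So $L$ is a cluster
module by Theorem~\ref{STAB} (iii). This proves the statement when no word of $L$ has
two equal adjacent letters: take for $i$ the first letter of a word of $L$, and note
that $L'$ inherits the hypothesis.

Assume now that $(\beta,\beta)\le8$. By Lemma~\ref{INEQ} we have $(\beta,\beta)>0$, so
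$(\alpha_i,\beta)>0$ for some $i$. The same lemma gives $\eps_i(L)\eps_i^*(L)\le3$.
Reversal preserves cluster modules by Lemma~\ref{CUT}, so we may assume that
$\eps_i(L)\le1$.

If $\eps_i(L)=1$, then
$(\beta-\alpha_i,\beta-\alpha_i)=(\beta,\beta)-2(\alpha_i,\beta)+2\le8$. The induction
hypothesis applies to $L'$, and we conclude as above.

If $\eps_i(L)=0$, put $p=\eps_i^*(L)$ and $d=\dd(L(i),L)=p-(\alpha_i,\beta)<p$. Let
$N=L(i)^d$ and $P=N\hd L$. Applying (R3) $d$ times shows that $\eps_i^*(P)=p$ and that
$P$ commutes with $L(i)$. We check that $P$ is real, by the argument of
\cite[Lemma 2.10]{LM1}. There are surjections
\[
N^2\circ L^2\twoheadrightarrow N\circ P\circ L\cong P\circ N\circ L
\twoheadrightarrow P\circ P .
\]
So $P\circ P$ has a simple head of multiplicity one. Being self-dual up to a shift, it
is simple. Hence $K=E_i^{*\max}P$ is real. Its weight
$\beta+(d-p)\alpha_i=s_i\beta$ has the same norm as $\beta$ and smaller height, so $K$
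is a cluster module by induction. Then $P=K\hd L(i)^p$ is a cluster module by
Theorem~\ref{STAB} (iii), and so is $L=E_i^{\max}P$ by Theorem~\ref{STAB} (ii).
\end{proof}

The passage from $L$ to $K$ is Saito's reflection \cite{Sa}. When $(\beta,\beta)=2$,
Lemma~\ref{INEQ} forces $\eps_i(L)\eps_i^*(L)=0$ unless $L=L(i)$. So reflections alone
reduce $L$ to some $L(j)$. This parallels the classification of spherical objects in
\cite{BDL}.

\medskip
\noindent
{\bf Remark } Conjecture~\ref{CONJ} holds for all $w\in W$ if and only if every real
simple $R$-module is a cluster module. One direction is Theorem~\ref{MAIN} (i). For
the other, if $L$ is real and $\chi_\ii(L)\ne0$, then $\bar L$ is real by (C2).
Theorem~\ref{MAIN} (ii) thus proves this form of the conjecture for the stated
modules, and we do not know how to remove the hypothesis. The induction stops at a
vertex with $\eps_i\ge2$ and $\eps_i^*\ge2$, which Lemma~\ref{INEQ} no longer excludes
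when $(\beta,\beta)\ge10$. For modules supported on a Dynkin subquiver, the bound
covers only finitely many weights.

\medskip
For a cluster module $L$, the singularity of the $R$-matrices against an arbitrary
simple module $M$ can now be read off from the two characters, even when $L$ and $M$
lie in no common $\CC_w$. Let $n$ be the sum of their heights, and let $\ii$ be
$n$-full. Choose a seed of $\A_\ii$ in which $\chi_\ii(L)=x^a$ is a cluster monomial,
and write $\chi_\ii(M)=x^gF(\hat y)$ as in (C3). No composition factor of $L\circ M$
is killed by $\chi_\ii$, so (\ref{EXP}) and (C2) give $\dd(L,M)=\dd(\bar L,\bar M)$.
In $\CC_w$, Cao \cite{Cao} has shown that the $\dd$-invariant of a cluster monomial
$x^a$ and a simple module with $F$-polynomial $F$ is the value at $a$ of the
tropicalization of $F$. We obtain the following.

\begin{corollary}
The product of the two renormalized $R$-matrices of $L$ and $M$ vanishes at $z=0$ to
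order $\max_d\sum_ka_kd_k$, where $y^d$ runs over the monomials of $F$. In particular,
$L\circ M$ is simple if and only if $F$ involves no $y_k$ with $a_k>0$. This holds for
every real $L$ as in Theorem~\ref{MAIN} {\rm (ii)}.
\end{corollary}

\end{document}
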